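\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sE}{\mathcal E}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Total-variation and local limit theorems]{Total-variation and local limit theorems for additive functionals}
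\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that convergence of the finite-dimensional distributions of additive functionals of stationary reversible Markov processes in continuous time always takes place in total variation, provided the paths of the limit are nowhere affine. No smoothness, moment, mixing or non-lattice assumption is needed. The result extends to triangular arrays, vector-valued functionals, sectorial generators and many nonstationary initial laws. In particular, the Kipnis--Varadhan theorem holds in total variation under its original hypotheses, as do the subordinator limits of Wright--Fisher and Feller diffusions. The underlying smoothing estimate also gives absolute continuity for integrals of arbitrary measurable functions, and a local limit theorem under a polynomial mixing rate that is sharp in the Gaussian case.
\end{abstract}

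\maketitle

\section{Introduction}

\subsection{Related literature}
The asymptotic theory of additive functionals
\[
A(t)=\int_0^t V(X(s))\,ds
\]
of a Markov process $X$ goes back to \cite{KR53,DK57}. Its central Gaussian result is due to Kipnis and Varadhan \cite{KV86}: for an ergodic reversible process, finiteness of the asymptotic variance implies the invariance principle. Varadhan \cite{Var95} replaced reversibility by a sector condition; see \cite{KLO12,CCG12} for later developments. Other limits include stable processes \cite{JKO09,Bet21} and fractional Brownian motion \cite{Kip87,Set00}. Our starting point is the work of Taillefumier and \v Zitkovi\'c \cite{TZ24}, who let the diffusion and the functional vary together and obtain L\'evy subordinators in the limit.

These are all theorems on weak convergence. As observed in \cite{TZ24}, there is little room to strengthen the topology on paths, because continuous processes converge to discontinuous ones. It remains to ask how strongly the distributions at fixed times converge. Does the probability of every Borel set converge? Are there densities, and do they converge?

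For sums of independent variables, positive answers need further hypotheses \cite{Pro52,Sto65}. For Markov processes, the usual hypotheses are a spectral gap or uniform mixing, together with a non-lattice or absolute-continuity condition \cite{FHL12,DS21,MPP21}. Convergence of densities for finite state spaces is proved in \cite{HL13}, and stable local limit theorems for intermittent dynamical systems in \cite{MPT26}. A second approach uses differential calculus on the path space, through stratification \cite{DLS98} or Malliavin calculus \cite{NP13,BC14,HMP24}. It requires a differentiable structure and some regularity of the functional. For example, the total-variation Breuer--Major theorem of \cite{ADP23} assumes that $V$ has a square-integrable derivative. Densities of occupation times of one-dimensional diffusions are studied in \cite{DS94,WYY05}.

These methods do not reach the setting of \cite{KV86}, where the state space is arbitrary, $V$ has no regularity, and there is no rate of mixing. To our knowledge, neither convergence in total variation nor any local limit theorem was known in that generality.

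\subsection{Our contributions}
We show that, in continuous time, reversibility itself supplies the missing smoothness. The sector condition suffices as well. Call a path in $\R^d$ \emph{degenerate} on an interval if its projection on some direction is an affine function of time there.

\subsubsection{A general convergence result}
Let $A_n$ be additive functionals of stationary reversible processes $X_n$, and suppose that their finite-dimensional distributions converge to those of a c\`adl\`ag process $Y$. Our main result, Theorem \ref{tv}, gives
\[
\limsup_{n\to\infty}\dtv\big(A_n(t),Y(t)\big)\le \PP\big[Y\text{ is degenerate on }[0,t]\big],
\]
along with the corresponding bound for several times. The bound can be attained. The right-hand side is zero for Brownian motion, fractional Brownian motion, and real L\'evy processes with infinitely many jumps. The theorem does not identify weak limits; it applies to them however they were obtained.

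\subsubsection{Densities and local limits}
Theorem \ref{ac} says that the law of $(X(t),A(t))$ is absolutely continuous on the event that $A$ is nondegenerate. This is a conclusion of H\"ormander type in which nothing is assumed to be differentiable.

Theorem \ref{llt} treats a fixed process with polynomial strong mixing and a limit theorem with normalization $a(T)$. Apart from a remainder controlled by the mixing coefficient $\alpha$, the normalized law has a density that converges with all its derivatives. A local limit theorem, uniform over Borel subsets of a bounded set, follows when $\alpha(T)=o(a(T)^{-d})$. In the Kipnis--Varadhan setting this rate cannot be weakened to $O(T^{-1/2})$. The lower half of the local limit theorem holds there with no mixing assumption at all (Theorem \ref{kv}).

\subsection{The source of smoothness}
Split $[0,1]$ at a time $s$, and let $S$ and $S'$ be the average slopes of $A$ on the two pieces, so that
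\[
A(1)=sS+(1-s)S'.
\]
The joint characteristic function of $(S,S')$ turns out to be holomorphic in $s$, with a bound independent of $X$ and $V$. We can therefore randomize $s$ and integrate by parts in it. This smooths the law of $A(1)$ wherever $S\ne S'$.

The holomorphy comes from Nelson's continuation of Wiener integrals in the mass parameter \cite{Nel64}, whose argument we adapt in Lemma \ref{holo}. Integration by parts in jump times is classical for Poisson functionals \cite{CP90}, and localizing weights are standard in Malliavin calculus \cite{BC14}. The new step is to use an artificial splitting time, which every process has, as the variable of integration.

\subsection{The structure of the paper}
Section \ref{sec:general} contains the smoothing estimate and the three general theorems. Section \ref{sec:examples} applies them to the Kipnis--Varadhan theorem, the diffusions of \cite{TZ24}, and some further examples. Appendix \ref{app} shows that our framework includes every nondecreasing continuous additive functional.

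\section{Smoothness and convergence in total variation}\label{sec:general}

\subsection{The framework}
Let $E$ be a standard Borel space with a $\sigma$-finite measure $m$. Let $X$ be a progressively measurable, time-homogeneous Markov process on $E$ without killing. We denote its laws by $\PP^x$ and $\PP^\nu$, its filtration by $\sF(t)$, its shifts by $\theta_t$, and its transition semigroup by $P_t$. We assume that $mP_t\le m$ and that $P_t$ is strongly continuous on the complex space $L^2(m)$, with generator $L$. The symbol $\|\cdot\|$ denotes the norm of $L^2(m)$ or the associated operator norm. The following assumption is in force throughout.

\begin{assumption}\label{sector}
There is $\kappa\in[0,\infty)$ such that
\[
|\operatorname{Im}\langle Lf,f\rangle|\le\kappa\operatorname{Re}\langle -Lf,f\rangle\quad\text{for all }f\in\Dom L.
\]
\end{assumption}

An \emph{additive functional} is a continuous adapted $\R^d$-valued process $A$ with $A(0)=0$ and
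\[
A(s+t)=A(s)+A(t)\circ\theta_s\quad\text{a.s., for all }s,t\ge0.
\]
This is required under $\PP^x$ for $m$-a.e.\ $x$, and under any other initial law being considered. We call $A$ \emph{admissible} if there are bounded measurable $V_j:E\to\R^d$ such that $\int_0^tV_j(X(s))\,ds\to A(t)$ in $\PP^\nu$-probability, for every $t$ and every probability measure $\nu\ll m$.

\begin{remark}\label{frame}\
\begin{enumerate}
\item Assumption \ref{sector} holds with $\kappa=0$ if $X$ is reversible with respect to $m$. It also follows from the usual sector condition $|\langle Lf,g\rangle|^2\le\kappa^2\langle Lf,f\rangle\langle Lg,g\rangle$ for real $f,g$. A linear change of time does not affect $\kappa$.
\item Admissible functionals form a vector space that contains $t\mapsto bt$ for $b\in\R^d$. By truncation, it contains $\int_0^tV(X(s))\,ds$ whenever the integral converges absolutely a.s. By Appendix \ref{app}, it contains every functional whose coordinates are differences of nondecreasing continuous additive functionals, such as local times.
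\end{enumerate}
\end{remark}

A c\`adl\`ag path $y$ in $\R^d$ is \emph{degenerate on} $[u,v]$ if $e\cdot y$ is affine on $[u,v]$ for some $e\ne0$. We will use the following fact:
\begin{equation}\label{shrink}
\begin{gathered}
\text{if $y$ is nondegenerate on $[u_0,v]$, then it is nondegenerate on $[u,v]$}\\
\text{for all $u>u_0$ close enough to $u_0$.}
\end{gathered}
\end{equation}
Indeed, the linear spaces $\{e: e\cdot y\text{ is affine on }[u,v]\}$ decrease as $u\downarrow u_0$, so they are eventually constant. By right-continuity, their intersection is $\{0\}$.

For $I=[u,v]$ we write $y_I(s)=y(u+s(v-u))-y(u)$, $s\in[0,1]$. Lebesgue measure of a set $\Gamma$ is $|\Gamma|$, and $\dtv(Z,Z')=\sup_\Gamma|\PP[Z\in\Gamma]-\PP[Z'\in\Gamma]|$.

\subsection{A general smoothing estimate}
For an admissible $A$, $t>0$ and $\eta\in\R^d$, define a contraction of $L^2(m)$ by
\[
Q(t,\eta)g(x)=\EE^x\big[e^{i\eta\cdot A(t)/t}\,g(X(t))\big].
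\]
The division by $t$ in the exponent is essential. Let $\Sigma=\{z\ne0:|\arg z|<\pi/2-\arctan\kappa\}$.

\begin{lemma}\label{holo}
For every $\eta\in\R^d$, the map $t\mapsto Q(t,\eta)$ has a holomorphic extension to $\Sigma$ with $\|Q(z,\eta)\|\le1$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the class of operator-valued functions on $(0,\infty)$ with a holomorphic, contractive extension to $\Sigma$. Vitali's theorem, applied to matrix elements, shows that $\mathcal H$ is closed under pointwise limits in the weak operator topology. The operator $-L$ is m-sectorial with vertex $0$, so $t\mapsto e^{tL}$ belongs to $\mathcal H$ by \cite[Theorem IX.1.24]{Kat76}.

Suppose first that $A(t)=\int_0^tV(X(s))\,ds$ with $V$ bounded. The Feynman--Kac and Trotter formulas give
\[
Q(t,\eta)=e^{tL+i\eta\cdot V}=\lim_{n\to\infty}\big(e^{tL/n}e^{i\eta\cdot V/n}\big)^n
\]
in the strong topology. Multiplication by $e^{i\eta\cdot V/n}$ is unitary and does not depend on $t$. Hence each product, and so also $Q(\cdot,\eta)$, belongs to $\mathcal H$.

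In general, let $Q_j$ correspond to the approximating functions $V_j$. For $f,g\in L^2(m)$, the measure $|f(X(0))g(X(t))|\,d\PP^m$ is finite. It is absolutely continuous with respect to $\PP^\nu$ for any probability $\nu$ equivalent to $m$. Dominated convergence gives $Q_j(t,\eta)\to Q(t,\eta)$ weakly, which completes the proof.
\end{proof}

We next define weights that detect nondegeneracy. For $J\ge d$, let
\[
\mathcal T_J=\{\tau\in(0,1)^J:\tau_1+\dots+\tau_J<1\},\qquad \tau_0=1-\tau_1-\dots-\tau_J.
\]
Each $\tau\in\mathcal T_J$ determines a partition of $[0,1]$, with $s_0=0$ and $s_{j+1}=s_j+\tau_j$. For a c\`adl\`ag path $y:[0,1]\to\R^d$, consider the slopes
\[
S_j(\tau)=\frac{y(s_{j+1})-y(s_j)}{\tau_j},\qquad j=0,\dots,J.
\]
Let $D(\tau)$ be the $d\times J$ matrix with columns $S_j(\tau)-S_0(\tau)$, $1\le j\le J$. Then
\begin{equation}\label{affine}
y(1)-y(0)=S_0(\tau)+D(\tau)\tau\quad\text{for every }\tau\in\mathcal T_J.
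\end{equation}
Let $\mathcal M_J$ be the open set of $d\times J$ matrices of rank $d$. A \emph{weight} is a functional
\[
W(y)=\int k(\tau)\,\chi(D(\tau))\,d\tau,
\]
where $k\in C_c^\infty(\mathcal T_J)$ is a probability density and $\chi\in C_c^\infty(\mathcal M_J)$ takes values in $[0,1]$. Thus $0\le W\le1$, and $W(y)$ does not change when an affine function is added to $y$.

By Fubini's theorem and dominated convergence in $\tau$, convergence of finite-dimensional distributions implies convergence of expectations of products of weights. The product may also include a bounded continuous function of finitely many values of the path.

\begin{lemma}\label{exhaust}
Let $Y$ be a c\`adl\`ag process on $[0,1]$ and let $\delta>0$. There is a weight $W$ such that
\[
\EE\big[1-W(Y);\ Y\text{ is nondegenerate on }[0,1]\big]\le\delta.
\]
\end{lemma}

\begin{proof}
For each $J$, choose $k_J$ supported where $\max_{0\le j\le J}\tau_j<2/(J+1)$. We claim that, for a nondegenerate path $y$ and all large $J$, we have $D(\tau)\in\mathcal M_J$ for all $\tau\in\supp k_J$.

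Otherwise, along a subsequence, there are such partitions and unit vectors $e_J\to e$ with $D(\tau)^\top e_J=0$. The numbers $e_J\cdot S_j(\tau)$ then do not depend on $j$, so
\[
e_J\cdot\big(y(s)-y(0)-s(y(1)-y(0))\big)=0
\]
at all points of the partition. The mesh tends to zero and $y$ is right-continuous. The same identity therefore holds for $e$ and every $s\in[0,1]$, a contradiction.

By dominated convergence, for large $J$,
\[
\int k_J(\tau)\,\PP\big[Y\text{ is nondegenerate},\ D(\tau)\notin\mathcal M_J\big]\,d\tau<\delta.
\]
Fix such a $J$ and let $\chi$ increase to the indicator of $\mathcal M_J$.
\end{proof}

\begin{theorem}\label{smooth}
Let $A$ be admissible, let $W$ be a weight, and let $\ell,r>0$. The operators
\[
G_\xi g(x)=\EE^x\big[W(A_{[0,\ell]}/r)\,e^{i\xi\cdot A(\ell)}g(X(\ell))\big],\qquad\xi\in\R^d,
\]
satisfy, for every $N\in\N$,
\begin{equation}\label{decay}
\|G_\xi\|\le C_N(1+r|\xi|)^{-N}.
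\end{equation}
The constant $C_N$ depends only on $N$, $\kappa$ and $W$. In particular, it does not depend on $X$, $A$, $\ell$ or $r$.
\end{theorem}

\begin{proof}
Replacing $X(t)$ and $A(t)$ by $X(\ell t)$ and $A(\ell t)/r$, we may assume that $\ell=r=1$. Since $\|G_\xi\|\le1$, we may also assume that $|\xi|\ge1$. Fix $f,g$ with $\|f\|=\|g\|=1$. Below, $S_j$ and $D$ refer to the path $A$.

\smallskip
\emph{Step 1.} For a real $d\times J$ matrix $\eta$ with columns $\eta_j$, write $\eta\cdot D$ for the entrywise inner product, and set
\[
\Psi(\tau,\eta)=\int f(x)\,\EE^x\big[e^{i\xi\cdot S_0(\tau)+i\eta\cdot D(\tau)}g(X(1))\big]\,m(dx).
\]
We have $S_j(\tau)=(A(\tau_j)/\tau_j)\circ\theta_{s_j}$, so the Markov property gives
\[
\Psi(\tau,\eta)=\int f\;Q\Big(\tau_0,\xi-\sum_{j=1}^J\eta_j\Big)Q(\tau_1,\eta_1)\cdots Q(\tau_J,\eta_J)\,g\;dm.
\]
By Lemma \ref{holo}, $\Psi(\cdot,\eta)$ extends holomorphically, with modulus at most $1$, to
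\[
\{z\in\C^J:\ z_1,\dots,z_J\in\Sigma,\ 1-z_1-\dots-z_J\in\Sigma\}.
\]
This is an open neighborhood of $\supp k$. Cauchy's estimates give
\begin{equation}\label{cauchy}
\big|\Delta_\tau^N\big(k(\tau)\Psi(\tau,\eta)\big)\big|\le C(N,\kappa,k)\quad\text{for all }\tau,\eta,\xi,
\end{equation}
where $\Delta_\tau$ is the Laplacian in $(\tau_1,\dots,\tau_J)$.

\smallskip
\emph{Step 2.} For $\psi\in C_c^\infty(\R^{d\times J})$, put $\hat\psi(\eta)=(2\pi)^{-dJ}\int\psi(D)e^{-i\eta\cdot D}\,dD$. By \eqref{affine},
\[
\xi\cdot A(1)=\xi\cdot S_0(\tau)+(\xi\tau^\top)\cdot D(\tau).
\]
Fourier inversion and a translation of $\eta$ yield
\[
\chi(D(\tau))\,e^{i\xi\cdot A(1)}=\int\hat\chi(\eta-\xi\tau^\top)\,e^{i\xi\cdot S_0(\tau)+i\eta\cdot D(\tau)}\,d\eta.
\]
Since $\int|f|\,P_1|g|\,dm\le1$, Fubini's theorem applies and gives
\begin{equation}\label{rep}
\int f\,G_\xi g\,dm=\iint\hat\chi(\eta-\xi\tau^\top)\,k(\tau)\Psi(\tau,\eta)\,d\tau\,d\eta.
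\end{equation}

\smallskip
\emph{Step 3.} Let $e=\xi/|\xi|$ and $\psi_e(D)=\chi(D)|D^\top e|^{-2N}$. The support of $\chi$ is a compact set of matrices of rank $d$, so $|D^\top e|$ is bounded below on it, uniformly in $e$. Hence $\psi_e\in C_c^\infty$ and $\sup_e\int|\hat\psi_e|\,d\eta<\infty$. Differentiating
\[
\hat\psi_e(\eta-\xi\tau^\top)=(2\pi)^{-dJ}\int\psi_e(D)\,e^{-i\eta\cdot D+i\tau\cdot D^\top\xi}\,dD
\]
under the integral sign, we obtain
\[
(-\Delta_\tau)^N\hat\psi_e(\eta-\xi\tau^\top)=|\xi|^{2N}\hat\chi(\eta-\xi\tau^\top).
\]
We substitute this in \eqref{rep} and, for each fixed $\eta$, integrate by parts in $\tau$. There are no boundary terms, because $k$ has compact support. By \eqref{cauchy},
\[
\Big|\int f\,G_\xi g\,dm\Big|\le C|\xi|^{-2N}\int_{\mathcal T_J}\int|\hat\psi_e(\eta-\xi\tau^\top)|\,d\eta\,d\tau\le C'|\xi|^{-2N}.
\]
Taking the supremum over $f$ and $g$ proves \eqref{decay}.
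\end{proof}

Because \eqref{decay} is an operator bound, it survives multiplication by functionals of the past. Let $F$ be bounded and $\sF(u)$-measurable, and suppose that $\EE^\nu[F;X(u)\in dx]=f(x)\,m(dx)$ with $f\in L^2(m)$. For $I=[u,v]$ and $\ell=v-u$, the Markov property gives
\begin{equation}\label{past}
\Big|\EE^\nu\big[F\,W(A_I/r)\,e^{i\xi\cdot(A(v)-A(u))}g(X(v))\big]\Big|
=\Big|\int f\,G_\xi g\,dm\Big|\le\frac{C_N\|f\|\,\|g\|}{(1+r|\xi|)^{N}}.
\end{equation}

\subsection{Absolute continuity}

\begin{theorem}\label{ac}
Let $A$ be admissible, and suppose that $\nu P_u\ll m$ for all $u>0$. For every $t>0$, the measure
\[
\PP^\nu\big[A\text{ is nondegenerate on }[0,t],\ (X(t),A(t))\in\cdot\,\big]
\]
is absolutely continuous with respect to $m(dx)\,da$ on $E\times\R^d$.
\end{theorem}

\begin{proof}
Fix $u\in(0,t)$, $M>0$ and a weight $W$. Let $h$ be the density of $\nu P_u$, and set
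\[
\mu=\EE^\nu\big[1_{\{h(X(u))\le M\}}W(A_{[u,t]});\ (X(t),A(t))\in\cdot\,\big].
\]
We apply \eqref{past} with $F=1_{\{h(X(u))\le M\}}e^{i\xi\cdot A(u)}$ and $g=1_K$, where $m(K)<\infty$. Here $|f|\le h1_{\{h\le M\}}$, so $\|f\|^2\le M$. Taking $N=d+1$ and inverting the Fourier transform, we find that $\mu(K\times\cdot)$ has a density bounded by $C\,m(K)^{1/2}$, with $C$ independent of $K$.

Consider a box $E_0\times[-R,R]^d$ with $m(E_0)<\infty$. Any finite union $U$ of rectangles in this box can be written as $\bigcup_jK_j\times\Gamma_j$ with disjoint $\Gamma_j$. Therefore
\[
\mu(U)\le C\int m\big(\{x:(x,a)\in U\}\big)^{1/2}\,da.
\]
The monotone class theorem extends this inequality to all measurable subsets of the box. It follows that $\mu\ll m(dx)\,da$.

Now let $U$ be a null set for $m(dx)\,da$. Letting $M\to\infty$ gives
\[
\EE^\nu\big[W(A_{[u,t]});\ (X(t),A(t))\in U\big]=0
\]
for every weight $W$. By Lemma \ref{exhaust}, the event that $A$ is nondegenerate on $[u,t]$ and $(X(t),A(t))\in U$ has probability zero. Finally, let $u\downarrow0$ and use \eqref{shrink}.
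\end{proof}

\subsection{The main result}
For each $n\in\N$, let $(E_n,m_n,X_n)$ be as above, with the same constant $\kappa$. Let $A_n$ be an admissible $\R^d$-valued functional of $X_n$, and let $\PP_n$ be the law of $X_n$ with some initial distribution $\nu_n$.

\begin{theorem}\label{tv}
Suppose that the following conditions hold.
\begin{enumerate}[label=(\alph*)]
\item\label{loc} For all $0<u<v$ and $\delta>0$ there is $M<\infty$ with the following property. For all large $n$, there are $F_n\in\sF_n(u)$ and a measurable set $K_n\subseteq E_n$ such that
\[
\PP_n[F_n]\ge1-\delta,\qquad\PP_n[X_n(v)\in K_n]\ge1-\delta,
\]
and $\PP_n[F_n,\,X_n(u)\in\cdot\,]$ has an $m_n$-density $f_n$ with $m_n(K_n)\int f_n^2\,dm_n\le M$.
\item\label{fdd} The finite-dimensional distributions of $A_n$ converge weakly to those of a c\`adl\`ag process $Y$.
\end{enumerate}
Then, for all $0=t_0<t_1<\dots<t_p$,
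\begin{multline}\label{tvbound}
\limsup_{n\to\infty}\dtv\Big(\big(A_n(t_1),\dots,A_n(t_p)\big),\big(Y(t_1),\dots,Y(t_p)\big)\Big)\\
\le\PP\big[Y\text{ is degenerate on }[t_{j-1},t_j]\text{ for some }j\big].
\end{multline}
Condition \ref{loc} is automatic when $m_n$ is a probability measure and $\nu_n=m_n$.
\end{theorem}

\begin{proof}
For the last assertion, take $F_n$ to be the sure event and $K_n=E_n$.

Denote the right-hand side of \eqref{tvbound} by $\eps_0$, and fix $\delta>0$. Let $\lambda_n$ and $\lambda$ be the laws on $\R^{dp}$ of the increment vectors
\[
Z_n=\big(A_n(t_j)-A_n(t_{j-1})\big)_{j\le p}\quad\text{and}\quad\big(Y(t_j)-Y(t_{j-1})\big)_{j\le p}.
\]
It suffices to estimate $\dtv(\lambda_n,\lambda)$. We will find a smooth part of $\lambda_n$ that carries enough mass.

\smallskip
\emph{Choice of the smooth part.} Put $I_1=[u,t_1]$ and $I_j=[t_{j-1},t_j]$ for $j\ge2$. By \eqref{shrink} and Lemma \ref{exhaust}, we can choose $u\in(0,t_1)$ and weights $W_1,\dots,W_p$ such that
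\[
\EE\prod_{j=1}^pW_j(Y_{I_j})\ge1-\eps_0-\delta.
\]
Take $F_n$ and $K_n$ from condition \ref{loc}, with $v=t_p$, and define
\[
\mu_n=\EE_n\Big[1_{F_n}\,1_{K_n}(X_n(t_p))\prod_{j=1}^pW_j\big((A_n)_{I_j}\big);\ Z_n\in\cdot\,\Big].
\]
Then $0\le\mu_n\le\lambda_n$, and condition \ref{fdd} implies
\begin{equation}\label{mass}
\liminf_n\mu_n(\R^{dp})\ge1-\eps_0-3\delta.
\end{equation}

\smallskip
\emph{Compactness.} Let $G^{n,j}_\xi$ be the operator of Theorem \ref{smooth} for $A_n$ and $W_j$, with $\ell=|I_j|$ and $r=1$. The Markov property gives
\[
\int e^{i\xi\cdot z}\mu_n(dz)=\int f_{n,\xi_1}\,G^{n,1}_{\xi_1}\cdots G^{n,p}_{\xi_p}1_{K_n}\,dm_n.
\]
Here $f_{n,\xi_1}$ is the density of $\EE_n[1_{F_n}e^{i\xi_1\cdot A_n(u)};X_n(u)\in\cdot\,]$, so $|f_{n,\xi_1}|\le f_n$. By Theorem \ref{smooth},
\[
\Big|\int e^{i\xi\cdot z}\mu_n(dz)\Big|\le C\sqrt M\prod_{j=1}^p(1+|\xi_j|)^{-d-2},
\]
with $C$ independent of $n$. Consequently, $\mu_n$ has a density $q_n$, and both $q_n$ and $\nabla q_n$ are bounded uniformly in $n$.

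By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $q_n$ converges locally uniformly to a function $q$. The measures $\mu_n\le\lambda_n$ are tight, so the convergence also holds in $L^1$.

\smallskip
\emph{Conclusion.} Since $\mu_n\le\lambda_n$ and $\lambda_n\to\lambda$ weakly, we have $q(z)\,dz\le\lambda$. Thus $\min(q_n,q)\,dz$ lies below both $\lambda_n$ and $\lambda$. Along the subsequence, \eqref{mass} gives
\[
\dtv(\lambda_n,\lambda)\le1-\int\min(q_n,q)\,dz\longrightarrow1-\int q\,dz\le\eps_0+3\delta.
\]
The original subsequence and $\delta$ were arbitrary, so \eqref{tvbound} follows.
\end{proof}

\begin{remark}\label{sharp}
We comment on the hypotheses and on the bound.
\begin{enumerate}
\item\label{when} If the $m_n$ are probability measures, condition \ref{loc} holds whenever, for each $u>0$, the laws of $X_n(u)$ have uniformly integrable densities $h_n$. One takes $F_n=\{h_n(X_n(u))\le M\}$ and $K_n=E_n$. It also holds when every $X_n$ is a standard Brownian motion started at $0$, with $m_n$ Lebesgue measure and $K_n$ a fixed large ball.

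\item Condition \ref{loc} cannot be omitted. If $B$ is a Brownian motion, then $X_n(t)=t+B(t)/\sqrt n$ is reversible with respect to $e^{2nx}dx$. The Gaussian processes $\int_0^tX_n(s)\,ds$ converge to the nondegenerate path $t^2/2$, but the total-variation distance at $t=1$ equals $1$.

\item Equality can hold in \eqref{tvbound} with a right-hand side in $(0,1)$. Let $X_n$ be the stationary chain on $\{0,1\}$ that leaves $0$ at rate $1$ and leaves $1$ at rate $n$. The functionals $A_n(t)=t/n+n\int_0^tX_n(s)\,ds$ converge to a compound Poisson process $Y$ of rate $1$ with exponential jumps. We have $A_n(t)>0$, whereas $\PP[Y(t)=0]=e^{-t}$. This is also the probability that $Y$ is degenerate on $[0,t]$.

\item Assumption \ref{sector} cannot be omitted. Let $X$ consist of a point moving at unit speed on $\R/\mathbb Z$ and a fair sign, resampled whenever the point passes $0$. Let $V$ be twice the sign when the point is in $[0,1/2)$, and $0$ otherwise. In equilibrium, $A(nt)/\sqrt n$ converges to Brownian motion. However, $A(n)$ is an integer with probability at least $1/2$. Simple random walk shows that the theorem has no direct discrete-time analogue either.
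\end{enumerate}
\end{remark}

\subsection{A local limit theorem}
In this subsection $m$ is a probability measure and $\PP=\PP^m$. The strong mixing coefficient is
\[
\alpha(t)=\sup_{K,K'\subseteq E}\big|\PP[X(0)\in K,\,X(t)\in K']-m(K)m(K')\big|.
\]
Suppose that $U$ and $U'$ take values in $[0,1]$ and depend on the process before time $s$ and after time $s+t$, respectively. Conditioning on $X(s)$ and $X(s+t)$ and integrating over level sets gives
\begin{equation}\label{cov}
|\operatorname{Cov}(U,U')|\le\alpha(t).
\end{equation}
In particular, $\alpha$ is nonincreasing. We write $C_b^\infty$ for the smooth functions with bounded derivatives of all orders. Convergence in $C_b^\infty$ means uniform convergence of each derivative, including the function itself.

\begin{theorem}\label{llt}
Let $A$ be admissible, let $a(T)>0$ be regularly varying with index $\vartheta>0$, and let $b(T)\in\R^d$. Suppose that:
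\begin{enumerate}[label=(\alph*)]
\item as $T\to\infty$, the finite-dimensional distributions of $(A(Tt)-tb(T))/a(T)$ converge to those of a c\`adl\`ag process $Y$, which is nondegenerate on $[0,1]$ with positive probability;
\item $\alpha(T)=O(T^{-\beta})$ for some $\beta>0$.
\end{enumerate}
Then $Y(1)$ has a density $q\in C_b^\infty$. For every $R>0$ there are $c,C>0$ such that, for large $T$, the law of $Z_T=(A(T)-b(T))/a(T)$ is a sum of nonnegative measures $q_T(z)\,dz+\rho_T$, where
\begin{equation}\label{split}
q_T\to q\ \text{ in }C_b^\infty,\qquad\rho_T(\R^d)\le C\big(\alpha(cT)+T^{-R}\big).
\end{equation}
If $\alpha(T)=o(a(T)^{-d})$, then, for every bounded Borel set $\Gamma_0\subset\R^d$,
\begin{equation}\label{local}
\sup_{x\in\R^d}\ \sup_{\Gamma\subseteq\Gamma_0\text{ Borel}}\Big|a(T)^d\,\PP\big[A(T)-b(T)\in x+\Gamma\big]-|\Gamma|\,q\big(x/a(T)\big)\Big|\longrightarrow0.
\end{equation}
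\end{theorem}

\begin{proof}
By Lemma \ref{exhaust}, there are a weight $W$ and $\eps\in(0,1)$ with $\EE W(Y)>\eps$. For an interval $I$, put $W_I=W(A_I/a(|I|))$. Weights are unaffected by linear centering. Stationarity and condition (a) therefore give $\EE W_I\ge\eps$ whenever $|I|$ is large enough. We will apply these weights on a succession of intervals, and each will smooth a part of the mass left by its predecessors.

\smallskip
\emph{Step 1.} Fix an integer $M\ge2R/\beta$, and set
\[
n=\lceil\log^2T\rceil,\qquad\ell_j=\frac{T}{8Mj^2},\quad 1\le j\le n.
\]
Divide $[0,T]$ into $M$ equal parts. Starting from the left end of each part, place intervals of lengths $\ell_1,\dots,\ell_n$, each preceded by a gap of its own length. Since $2\sum_j\ell_j<T/(2M)$, they fit in the first half of that part.

List all these intervals chronologically as $I_1,\dots,I_{Mn}$, and define
\[
U_0=1,\qquad U_h=\prod_{j\le h}(1-W_{I_j}),\qquad u_h=\EE U_h.
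\]
The identity $1=\sum_{h=1}^{Mn}U_{h-1}W_{I_h}+U_{Mn}$ decomposes the law of $Z_T$ into the measures
\[
\mu_h=\EE[U_{h-1}W_{I_h};Z_T\in\cdot\,],\quad 1\le h\le Mn,\qquad\text{and}\qquad\rho_T=\EE[U_{Mn};Z_T\in\cdot\,].
\]

\smallskip
\emph{Step 2.} Let $T$ be large, so that $\EE W_{I_h}\ge\eps$ for every $h$. For $j\le n$, \eqref{cov} gives $u_j\le(1-\eps)u_{j-1}+\alpha(\ell_n)$. Since $\ell_n\ge\sqrt T$ for large $T$,
\begin{equation}\label{fail}
u_j\le(1-\eps)^j+CT^{-\beta/2}\quad(0\le j\le n),\qquad u_n\le CT^{-\beta/2}.
\end{equation}
Consecutive groups of $n$ intervals are separated by at least $T/(2M)$. By stationarity and \eqref{cov}, we have $u_{jn}\le u_{(j-1)n}u_n+\alpha(T/(2M))$ for $j\le M$. Hence
\[
\rho_T(\R^d)=u_{Mn}\le u_n^M+M\alpha\big(T/(2M)\big),
\]
which is the bound in \eqref{split}.

\smallskip
\emph{Step 3.} Let $I_h=[u,v]$ have length $\ell_j$. We apply \eqref{past} at frequency $\xi/a(T)$, with $r=a(\ell_j)$ and
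\[
F=U_{h-1}e^{i\xi\cdot A(u)/a(T)},\qquad g(x)=\EE^x\big[e^{i\xi\cdot A(T-v)/a(T)}\big].
\]
We have $\|g\|\le1$. Also $f(X(u))=\EE[F\mid X(u)]$, so $\|f\|^2\le\EE U_{h-1}^2\le u_{h-1}$.

Potter's bound \cite[Theorem 1.5.6]{BGT87} gives $a(\ell_j)/a(T)\ge c\,j^{-\gamma}$ for large $T$ and all $j\le n$, where $\gamma=2\vartheta+2$. Therefore
\[
\Big|\int e^{i\xi\cdot z}\mu_h(dz)\Big|\le C_N\,u_{h-1}^{1/2}\,j^{\gamma N}(1+|\xi|)^{-N}.
\]
For $h\le n$ we have $j=h$, and for $h>n$ we have $u_{h-1}\le u_n$. Thus \eqref{fail} bounds the sum over $h$ of the factors $u_{h-1}^{1/2}j^{\gamma N}$ by
\[
\sum_{j\ge1}(1-\eps)^{(j-1)/2}j^{\gamma N}+CMn^{\gamma N+1}T^{-\beta/4}.
\]
This is bounded as $T\to\infty$. The measure $\mu=\sum_h\mu_h$ consequently satisfies
\begin{equation}\label{unif}
\Big|\int e^{i\xi\cdot z}\mu(dz)\Big|\le C_N'(1+|\xi|)^{-N}\quad\text{for every }N,
\end{equation}
uniformly in large $T$.

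\smallskip
\emph{Step 4.} Let $q_T$ be the density of $\mu$. Since $\rho_T(\R^d)\to0$, the Fourier transform of $\mu$ converges pointwise to the characteristic function of $Y(1)$. By \eqref{unif}, Fourier inversion and dominated convergence, $Y(1)$ has a density $q\in C_b^\infty$, and $q_T\to q$ in $C_b^\infty$.

Finally, uniformly in $x$ and $\Gamma$,
\[
a(T)^d\,\PP[A(T)-b(T)\in x+\Gamma]=\int_\Gamma q_T\Big(\frac{x+y}{a(T)}\Big)dy+O\big(a(T)^d\rho_T(\R^d)\big).
\]
If $\alpha(T)=o(a(T)^{-d})$ and we choose $R>d\vartheta$, the error tends to zero by regular variation. Since $q$ is Lipschitz and $a(T)\to\infty$, this proves \eqref{local}.
\end{proof}

\begin{remark}
Rates of weak convergence pass to the densities with an arbitrarily small loss in the exponent. Let $\delta_T$ be the sum of $\rho_T(\R^d)$ and the bounded-Lipschitz distance between $Z_T$ and $Y(1)$. The Fourier transform of $q_T-q$ is bounded by $C(1+|\xi|)\delta_T$, and also by $2C'_N(1+|\xi|)^{-N}$. Taking a weighted geometric mean, with $N$ large, gives $\sup|q_T-q|\le C_\eps\delta_T^{1-\eps}$ for every $\eps\in(0,1)$.
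\end{remark}

\section{Applications}\label{sec:examples}

\subsection{The Kipnis--Varadhan theorem}
Let $X$ be stationary, ergodic and reversible with respect to a probability measure $m$, and put $\sE(f)=\langle-Lf,f\rangle$. Let $V\in L^2(m)$ be real and nonzero, and assume that
\begin{equation}\label{kvc}
\sigma^2:=2\sup_{f\in\Dom L\text{ real}}\big(2\langle V,f\rangle-\sE(f)\big)<\infty.
\end{equation}
Then $\sigma^2>0$. The theorem of \cite{KV86} states that, for $A(t)=\int_0^tV(X(s))\,ds$, the processes $A(Tt)/\sqrt T$ converge weakly to $\sigma B(t)$, where $B$ is a standard Brownian motion. Let $\varphi$ be the density of $\sigma B(1)$.

\begin{theorem}\label{kv}
Under these assumptions, the following statements hold as $T\to\infty$.
\begin{enumerate}
\item Every finite-dimensional distribution of $A(Tt)/\sqrt T$ converges in total variation to that of $\sigma B$.
\item The law of $A(T)/\sqrt T$ is a sum of nonnegative measures $q_T(z)\,dz+\rho_T$, with $q_T\to\varphi$ in $C_b^\infty$ and $\rho_T(\R)\to0$. In particular, for every bounded Borel set $\Gamma$ and every $x\in\R$,
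\[
\liminf_{T\to\infty}\sqrt T\,\PP\big[A(T)\in x\sqrt T+\Gamma\big]\ge|\Gamma|\,\varphi(x).
\]
\item If $\alpha(T)=o(T^{-1/2})$, then \eqref{local} holds with $a(T)=\sqrt T$, $b(T)=0$ and $q=\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Brownian motion is a.s.\ nondegenerate on every interval. Statements (1) and (3) thus follow from Theorems \ref{tv} and \ref{llt}.

For (2), fix a weight $W$ and consider the measure
\[
\mu_T^W=\EE\big[W(A_{[0,T]}/\sqrt T);\ A(T)/\sqrt T\in\cdot\,\big].
\]
By Theorem \ref{smooth}, its Fourier transform is bounded by $C_N(1+|\xi|)^{-N}$ for every $N$. The transform converges pointwise to
\[
\EE\big[W(\sigma B)e^{i\xi\sigma B(1)}\big]=\EE[W(\sigma B)]\,e^{-\sigma^2\xi^2/2}.
\]
The equality holds because $W(\sigma B)$ depends only on the bridge $B(s)-sB(1)$, which is independent of $B(1)$. Hence the density of $\mu_T^W$ converges in $C_b^\infty$ to $\EE[W(\sigma B)]\varphi$, and its mass converges to $\EE W(\sigma B)$.

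By Lemma \ref{exhaust}, there are weights $W_j$ with $\EE W_j(\sigma B)\to1$. Take $q_T$ to be the density of $\mu_T^{W_j}$, with $j=j(T)$ tending to infinity sufficiently slowly.
\end{proof}

The same proof applies to the central limit theorem under the sector condition \cite{Var95,KLO12}, whenever the limiting variance is positive.

\begin{proposition}
In Theorem \ref{kv}(3), the condition $\alpha(T)=o(T^{-1/2})$ cannot be replaced by $\alpha(T)=O(T^{-1/2})$, even for bounded $V$.
\end{proposition}

\begin{proof}
Let $m$ be Lebesgue measure on $E=(0,1)$. From $x$, let $X$ jump at rate $x^2$ to a point with density $3y^2$. This process is reversible and ergodic, and for real $f$,
\[
\sE(f)=\int_0^1(f(x)-c_f)^2x^2\,dx,\qquad c_f=3\int_0^1f(y)y^2\,dy.
\]
For $0\le f\le1$ and $\eps>0$, splitting the integral at $\eps$ gives
\[
\Var_m f\le\int(f-c_f)^2\,dm\le\eps+\eps^{-2}\sE(f).
\]
The choice $\eps=\frac12\Var_mf$ yields $(\Var_mf)^3\le8\sE(f)$. Therefore $v(t)=\Var_m(P_tf)$ satisfies $v'\le-v^3/4$, so $v(t)\le\sqrt{2/t}$. By reversibility and the Cauchy--Schwarz inequality,
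\[
\alpha(T)\le\sup_K\Var_m(P_{T/2}1_K)\le2/\sqrt T.
\]

Take $V=1_{(1/2,3/4)}-1_{(3/4,1)}$. Then $|\langle V,f\rangle|=|\langle V,f-c_f\rangle|\le2\sE(f)^{1/2}$, so \eqref{kvc} holds. If $X$ starts in $(0,1/2)$ and does not jump before time $T$, then $A(T)=0$. Hence
\[
\sqrt T\,\PP[A(T)=0]\ge\sqrt T\int_0^{1/2}e^{-Tx^2}dx\longrightarrow\frac{\sqrt\pi}{2}.
\]
This contradicts \eqref{local} for $x=0$ and any sufficiently short interval $\Gamma$ around $0$.
\end{proof}

\subsection{One-dimensional diffusions}
We now turn to the setting of \cite{TZ24}. Let $X_n$ be regular, positive recurrent diffusions on intervals $E_n$, with speed measures $m_n$ normalized to be probabilities. Each $X_n$ is reversible with respect to $m_n$. Choose points $x_n\in E_n$, and let $H_n$ be the hitting time of $x_n$.

\begin{lemma}\label{hit}
If $H_n\to0$ in probability under both $\PP_n^{m_n}$ and $\PP_n^{\nu_n}$, then condition \ref{loc} of Theorem \ref{tv} holds.
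\end{lemma}

\begin{proof}
Let $p_n(t,x,y)$ be the symmetric, continuous transition density with respect to $m_n$, and let $g_n(x,y)=\int_0^\infty e^{-t}p_n(t,x,y)\,dt$; see \cite[Chapter II]{BS02}. We have
\[
g_n(x,x_n)=\EE_n^x[e^{-H_n}]\,g_n(x_n,x_n),\qquad\int g_n(x,x_n)\,m_n(dx)=1.
\]
Thus $g_n(x_n,x_n)=1/\EE_n^{m_n}[e^{-H_n}]\to1$. The function $p_n(2s,x_n,x_n)=\|p_n(s,x_n,\cdot)\|^2$ is nonincreasing in $s$, so
\[
p_n(u,x_n,x_n)\le\frac{g_n(x_n,x_n)}{1-e^{-u}}.
\]
Take $K_n=E_n$ and $F_n=\{H_n\le u/2\}$, whose probability tends to $1$. The strong Markov property gives $f_n=\EE_n[1_{F_n}p_n(u-H_n,x_n,\cdot)]$. By Minkowski's inequality, $\|f_n\|^2\le p_n(u,x_n,x_n)$, which is bounded for large $n$.
\end{proof}

Theorem 2.4 of \cite{TZ24} gives conditions under which nondecreasing continuous additive functionals $A_n$ converge to a subordinator in Skorokhod's $M_1$-topology. These conditions include $\EE_n^{m_n}[e^{-\lambda H_n}]\to1$ and $\EE_n^{\nu_n}[e^{-\lambda H_n}]\to1$ for a fixed $\lambda>0$. They therefore imply the hypotheses of the next result.

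\begin{theorem}\label{sub}
Suppose that the hypothesis of Lemma \ref{hit} holds. Let $A_n$ be nondecreasing continuous additive functionals that converge in law, in the $M_1$-topology, to a subordinator $Y$ with L\'evy measure $\Pi$. Then the left-hand side of \eqref{tvbound} is at most
\[
\sum_{j=1}^p\exp\big(-(t_j-t_{j-1})\,\Pi((0,\infty))\big).
\]
If $\Pi$ is infinite, all finite-dimensional distributions converge in total variation.
\end{theorem}

\begin{proof}
The functionals are admissible by Appendix \ref{app}. A subordinator has no fixed discontinuities, so $M_1$-convergence implies condition \ref{fdd}. Condition \ref{loc} follows from Lemma \ref{hit}. A path with a jump in $(s,t]$ is nondegenerate on $[s,t]$, and the probability of no such jump is $\exp(-(t-s)\Pi((0,\infty)))$. Apply Theorem \ref{tv}.
\end{proof}

Consider, in particular, the Wright--Fisher diffusions with generators
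\[
\tau_n^{-1}\big(x(1-x)f''(x)+(\alpha_n(1-x)-\beta x)f'(x)\big),
\]
started and instantaneously reflected at $0$. Here $\beta>1$, $\tau_n\to0$ and $\alpha_n/\tau_n\to\gamma\in(0,\infty)$. Theorem 3.3 of \cite{TZ24} verifies the conditions above and shows that $\tau_n^{-1}\int_0^tX_n(s)\,ds$ converges to the subordinator with Laplace exponent
\[
\Phi(\mu)=\gamma\sqrt\mu\,\frac{I_\beta(2\sqrt\mu)}{I_{\beta-1}(2\sqrt\mu)},
\]
where $I_\beta$ is the modified Bessel function. Since $\Phi(\mu)\sim\gamma\sqrt\mu$ as $\mu\to\infty$, the drift is zero and $\Pi$ is infinite. All finite-dimensional distributions thus converge in total variation. The same holds for the Feller diffusions of \cite[Theorem 3.4]{TZ24}, whose limit is an inverse-Gaussian subordinator.

In the spiking models that motivate \cite{TZ24}, observations are generated from increments of an integrated rate. Convergence in total variation passes uniformly through every measurable or randomized rule for generating observations from finitely many increments, including discontinuous threshold rules.

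\subsection{Further examples}

\begin{enumerate}[wide,labelindent=0pt,itemsep=0.7em]
\item \emph{Exclusion processes.} Consider nearest-neighbor symmetric exclusion on $\mathbb Z^n$, in equilibrium at a density in $(0,1)$. The centered occupation time of a site has normalization $T^{3/4}$, $(T\log T)^{1/2}$ or $T^{1/2}$, for $n=1$, $n=2$ or $n\ge3$, respectively. The limit is a multiple of fractional Brownian motion of index $3/4$ when $n=1$, and of Brownian motion otherwise \cite{Kip87,Set00}. In each case $Y(s)+Y(t)-2Y((s+t)/2)$ has a density for $s<t$. By Theorem \ref{tv}, the finite-dimensional distributions converge in total variation, although the process has no spectral gap.

\item \emph{Stable limits.} B\'ethencourt \cite{Bet21} proves convergence of finite-dimensional distributions to stable processes and Brownian motion for integral functionals of a fixed positive recurrent diffusion. After the diffusion is sped up, the hitting time of a fixed point tends to zero, so Lemma \ref{hit} applies. All these limits, when nonconstant, therefore hold in total variation.

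\item \emph{Null recurrence.} Let $B$ be a real Brownian motion started at $0$, and let $V\in L^1(\R)$ have integral $c\ne0$. By scaling and the occupation formula, $T^{-1/2}\int_0^{Tt}V(B(s))\,ds$ converges to $c$ times the local time at $0$. Local time is a.s.\ not affine on $[0,1]$, and its value at time $1$ has the law of $|B(1)|$. Apply Theorem \ref{tv} to the Brownian motions $B(Tt)/\sqrt T$, using Remark \ref{sharp}(\ref{when}). This gives
\[
\dtv\Big(T^{-1/2}\int_0^TV(B(s))\,ds,\ c\,|B(1)|\Big)\longrightarrow0.
\]

\item \emph{Occupation times of arbitrary sets.} In the setting of Theorem \ref{ac}, let $A(t)=\int_0^t1_K(X(s))\,ds$ for any measurable $K$. If $A$ is affine on $[0,t]$, its slope is $0$ or $1$. Hence the law of $A(t)$ is absolutely continuous on $(0,t)$. This covers every Borel set for Brownian motion in any dimension, and for symmetric L\'evy processes with transition densities.

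\item \emph{Kinetic equations with rough coefficients.} Suppose that $P_t(x,\cdot)\ll m$ for all $x$ and $t>0$. Let $V:E\to\R^d$ be measurable, with $m(V\in H)=0$ for every affine hyperplane $H$, and suppose that $A(t)=\int_0^tV(X(s))\,ds$ converges absolutely a.s. For distinct positive times $s_0,\dots,s_d$, the points $V(X(s_j))$ are a.s.\ affinely independent. By Fubini's theorem, $A$ is a.s.\ nondegenerate on $[0,t]$. Theorem \ref{ac} shows that the velocity--position pair $(X(t),A(t))$ has a density with respect to $m(dx)\,da$, from every starting point.
\end{enumerate}

\appendix
\section{Admissibility of nondecreasing functionals}\label{app}

Let $A$ be a real-valued, continuous, nondecreasing additive functional. For $h\in(0,1]$, let $V_h$ be a bounded measurable version of
\[
V_h(x)=h^{-1}\,\EE^x\big[1-e^{-A(h)}\big].
\]
Fix $t>0$ and a probability measure $\nu\ll m$. We show that $\int_0^tV_h(X(s))\,ds\to A(t)$ in $\PP^\nu$-probability as $h\to0$. This is a localized form of the classical approximation of increasing processes by conditional increments.

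\smallskip
\emph{Step 1.} Fix $M>0$. For $s\in[0,t]$, put
\[
U_s=1_{\{A(s)\le M\}}\big(1-e^{-(A(s+h)-A(s))}\big),\qquad\bar U_s=1_{\{A(s)\le M\}}\,hV_h(X(s)).
\]
By the Markov property, $\bar U_s=\EE^\nu[U_s\mid\sF(s)]$. With $A'=\min(A,M+1)$, we have $U_s\le A'(s+h)-A'(s)$. Consequently, $h^{-1}\int_0^tU_s\,ds\le M+1$.

\smallskip
\emph{Step 2.} The variables $U_s-\bar U_s$ and $U_{s'}-\bar U_{s'}$ are orthogonal when $|s-s'|\ge h$. Therefore
\[
\EE^\nu\Big[\Big(\frac1h\int_0^t(U_s-\bar U_s)\,ds\Big)^2\Big]\le\frac2h\,\EE^\nu\int_0^tU_s^2\,ds\le2(M+1)\,\EE^\nu\Big[\sup_{s\le t}U_s\Big].
\]
The right-hand side tends to zero, because $U_s\le1$ and $A$ is uniformly continuous on $[0,t+1]$.

\smallskip
\emph{Step 3.} On the event $\{A(t)\le M\}$, we have $h^{-1}\int_0^t\bar U_s\,ds=\int_0^tV_h(X(s))\,ds$. On the same event, uniform continuity gives
\[
\frac1h\int_0^tU_s\,ds=(1+o(1))\,\frac1h\int_0^t\big(A(s+h)-A(s)\big)\,ds\longrightarrow A(t).
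\]
Step 2 yields the required convergence in probability on this event. Letting $M\to\infty$ completes the proof.\qed

\end{document}
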